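\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\OB}{\textsc{Fol[1b]}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\dep}{\rightsquigarrow}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Finite Models of One-Binding Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{one-binding fragment} of first-order logic limits neither arities
nor quantifier prefixes. It asks instead that all relations below a prefix be
applied to the same tuple of variables. Mogavero and Perelli showed that it
has the finite-model property, a \PSpace{} satisfiability problem, Craig
interpolation, and Beth definability.

Earlier routes to finite models analyze the ways in which several prefixes can
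fail to produce a common tuple, by means of graphs or of unification, and then
build a domain that reproduces each failure.

In this paper we give a short, self-contained proof that needs no such
analysis. If $k$ is the largest arity, an element of the model consists of a
label and one \emph{counter} modulo $k+1$ for each set of argument positions.
A pigeonhole argument then orders the entries of any tuple. All four results
follow, with satisfiability in $\Sigma_3^P$ and with models of order at most
$e\,(k+1)^{2^k}$ for $e\ge1$ existential variables. We also show that a doubly
exponential dependence on $k$ is unavoidable.
\end{abstract}

\section{Introduction}

The \emph{classical decision problem} asks which syntactic classes of
first-order sentences have a decidable satisfiability problem. The traditional
answers restrict prefix and vocabulary~\cite{BGG97}. Later ones, prompted by
modal logic, restrict the use of quantifiers~\cite{ABN98} or of
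negation~\cite{BCS11}. Logics of strategic ability fit neither pattern well,
since they quantify over the choices of many agents, with no guard and with
arbitrary alternation.

To account for these logics, Mogavero and Perelli~\cite{MP14} proposed to
restrict the way in which arguments are bound to variables. Their main result
is that the smallest of the resulting fragments, \emph{one-binding logic}
(\OB), has the finite-model property and a satisfiability problem in
\PSpace, together with Craig interpolation and Beth definability. The
complexity bound was later lowered to $\Sigma_3^P$~\cite{MP15}.

The proof in~\cite{MP14} compares families of Skolem functions by a preorder of
\emph{entanglement}. It obtains a finite minimal family from two
characterization theorems, phrased in terms of a collapsing graph and a
dependence graph. The method descends from the bounded-model theorem for
one-goal Strategy Logic~\cite{MMPV12}, where an element carries a label and
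one parity bit for each cyclic dependence. A second route goes through
Herbrand's theorem and finite algebras in which non-unifiable terms never take
the same value. Hobby~\cite{Hob16} constructs such algebras over $\Z_2$, by
induction on the deductions of a unification calculus, and combines them by
products. Bova and Mogavero~\cite{BM17} develop \emph{finite quasi-Herbrand
models} and apply them to fragments of first-order logic. Both works deal with
arbitrary terms, which is more than \OB{} requires. For the special prefixes of
the alternating-time $\mu$-calculus, Humml, Schr\"oder, and
Pattinson~\cite{HSP23} enforce the occurs check in a finite model by coloring
moves.

In this paper we never ask why a set of prefixes fails to have a common tuple.
We write down one finite family of Skolem functions, and show that whenever
some prefixes do produce a common tuple, the entries of that tuple can be put
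in an order in which all these prefixes can be played together. Such an order,
which we call a \emph{schedule}, then produces a common tuple in every
structure. These two facts are Lemmas~\ref{lem:finite} and~\ref{lem:play}, and
all the results of~\cite{MP14} listed above follow from them. Apart from
Skolemization and, for Craig's theorem, propositional interpolation, the proof
uses no earlier result.

Several ingredients are inherited. Schedules play the part of the overlapping
schemas of~\cite{MP14}, and the satisfiability criterion and the decision
procedure have the same shape as there. Labeling an element by the variable
that produced it, and defeating a cycle by a quantity that changes along it,
are ideas of the works cited above. What we believe to be new is to index that
quantity by \emph{sets of positions} and to count \emph{modulo $k+1$}. This
removes the two graphs, the enumeration of cycles, the preorder, and
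unification. It also improves the order of the model, and
Section~\ref{sec:size}, which the main proof does not need, shows that the new
bound has the right growth.

\section{Preliminaries}

\subsection{Signatures and Structures}

As in~\cite{MP14}, each relation symbol has a finite non-empty set of
\emph{arguments}, and there are no function symbols and no equality. We fix an
order on the arguments once and for all. A relation with argument set $A$ is
then an ordinary relation of arity $m=|A|$, and a binding
$(a_1,x_1)\cdots(a_m,x_m)$ of its arguments is just a tuple $\bar x$ of
variables, possibly with repetitions. Domains are non-empty, and the
\emph{order} of a structure is the size of its domain. We write $[m]$ for
$\{1,\dots,m\}$ and apply maps to tuples entrywise.

\subsection{Syntax}

A \emph{derived relation} over $A$ is a Boolean combination $\beta$ of
relations whose argument set is exactly $A$. We admit the constants true and
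false, which interpolation needs when no relation is shared. The formula
$\beta(\bar x)$ applies every relation in $\beta$ to the same tuple $\bar x$.

\begin{definition}[One-Binding Logic]
A \emph{block} over $A$ is a formula
$\sigma=\wp_\sigma\,\beta_\sigma(\bar x_\sigma)$, where $\wp_\sigma$ is a
quantifier prefix and $\beta_\sigma$ is a derived relation over $A$. The
formulas of \OB{} are built from blocks by $\wedge$ and $\vee$.
\end{definition}

Negating a block dualizes $\wp_\sigma$ and negates $\beta_\sigma$, so \OB{} is
closed under negation up to equivalence. A \emph{witness} of a formula
$\varphi$ is a set $F$ of its blocks whose truth makes $\varphi$ true
propositionally. Thus $\varphi$ is equivalent to $\bigvee_F\bigwedge F$, where
$F$ ranges over its witnesses.

We delete vacuous quantifiers and rename bound variables apart. Hence every
variable of $\sigma$ occurs in $\bar x_\sigma$, and two blocks share only free
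variables. A variable is \emph{universal} if it is bound by $\forall$, and
\emph{existential} otherwise. In particular, free variables count as
existential. They matter only for interpolation and definability. We write
$x\dep y$ if $\forall x$ precedes $\exists y$ in the prefix of some block.

\subsection{Skolemization}

\begin{definition}[Skolem Family]
A \emph{Skolem family} $f$ over a set $D$, for a set $F$ of blocks, has a
function $f_y:D^{\{x\,:\,x\dep y\}}\to D$ for each existential variable $y$ of
$F$. An assignment $\chi$ to the variables of $\sigma\in F$ \emph{follows} $f$
if
\[
  \chi(y)=f_y\bigl((\chi(x))_{x\dep y}\bigr)
\]
for every existential $y$ of $\sigma$. The tuple $\chi(\bar x_\sigma)$ is then
an \emph{outcome} of $\sigma$.
\end{definition}

For a free variable $y$, the function $f_y$ is a constant, which we take as the
value of $y$. Skolemization says that all blocks of $F$ are true in a structure
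if and only if, for some Skolem family over its domain, each $\beta_\sigma$
holds at every outcome of $\sigma$.

\section{Model-Theoretic Analysis}

Blocks constrain one another only at the tuples that are outcomes of several of
them. The question is therefore which common outcomes are unavoidable. Consider
\begin{gather*}
  \sigma_1=\forall x\exists y\; r(x,y),\qquad
  \sigma_2=\exists x'\forall y'\,\neg r(x',y'),\\
  \sigma_3=\forall y''\exists x''\,\neg r(x'',y'').
\end{gather*}
The blocks $\sigma_1$ and $\sigma_2$ always have a common outcome: let
$\sigma_2$ choose the first entry, and then let $\sigma_1$ choose the second.
So they are jointly unsatisfiable. For $\sigma_1$ and $\sigma_3$ there is no
such order, since each waits for the other. Indeed, if both use the Skolem
function $d\mapsto d+1$ on $\Z_3$, their outcomes $(d,d+1)$ and $(d+1,d)$ form
disjoint sets, and $r$ can be interpreted so as to satisfy both. We show that
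these two situations are typical.

\subsection{Scheduled Quantifications}

\begin{definition}[Schedule]
Let $S$ be a set of blocks over one argument set, of size $m$. A
\emph{schedule} for $S$ consists of a map $\tau$ from the variables of $S$ to
$[m]$ and a tuple $u\in[m]^m$ such that:
\begin{enumerate}
\item[(S1)] $\tau(\bar x_\sigma)=u$ for every $\sigma\in S$;
\item[(S2)] $\tau$ is injective on the existential variables;
\item[(S3)] $\tau(x)<\tau(y)$ whenever $x\dep y$.
\end{enumerate}
\end{definition}

One should read $\tau(x)$ as the round in which $x$ receives its value. A
schedule for $S$ restricts to a schedule, with the same $u$, for each subset of
$S$.

\begin{lemma}[Common Outcome]\label{lem:play}
Let $(\tau,u)$ be a schedule and $f$ a Skolem family over $D$ for $S$. Suppose
that $d_1,\dots,d_m\in D$ are chosen in this order. A player who chooses in the
rounds $\tau(y)$, for the existential variables $y$ of $S$, can ensure that
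$(d_{u_1},\dots,d_{u_m})$ is an outcome of every block of $S$, whatever is
chosen in the other rounds. For a free $y$, her choice in round $\tau(y)$ is
the value of $y$.
\end{lemma}

\begin{proof}
She chooses $d_{\tau(y)}=f_y\bigl((d_{\tau(x)})_{x\dep y}\bigr)$. By (S2) she
has only one instruction in each of her rounds, and by (S3) it refers only to
earlier rounds. The assignment $x\mapsto d_{\tau(x)}$ then follows $f$, and by
(S1) it sends every $\bar x_\sigma$ to $(d_{u_1},\dots,d_{u_m})$.
\end{proof}

The converse holds for one particular finite family, constructed in
Section~\ref{sec:counters}. From now on, $F$ is a finite set of blocks with at
most $e$ existential variables in all, where $e\ge1$, and with arities at most
$k$.

\begin{lemma}[Finite Skolem Family]\label{lem:finite}
There is a Skolem family for $F$ over a set $D$ of size $e\,(k+1)^{2^k}$ with
the following property. If a set $S\subseteq F$ of blocks over one argument set
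has a common outcome, then it has a schedule.
\end{lemma}

\begin{theorem}[Characterization]\label{thm:char}
The following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is satisfiable;
\item[(b)] for every $S\subseteq F$ that has a schedule, the formula
  $\bigwedge_{\sigma\in S}\beta_\sigma$ is propositionally satisfiable;
\item[(c)] $F$ has a model of order $e\,(k+1)^{2^k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and take a model with a Skolem family for it. If $S$ has a
schedule, Lemma~\ref{lem:play} gives a common outcome of its blocks. The truth
values of the relations at this tuple satisfy every $\beta_\sigma$ with
$\sigma\in S$. This proves (b).

Assume (b), and take the family of Lemma~\ref{lem:finite}. For each argument
set $A$ and each $t\in D^{|A|}$, let $S$ be the set of blocks of $F$ over $A$
that have $t$ as an outcome. This set has a schedule, so some truth assignment
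to the relations with argument set $A$ satisfies
$\bigwedge_{\sigma\in S}\beta_\sigma$. Interpret these relations at $t$
accordingly. Each atomic fact is decided exactly once, and each $\beta_\sigma$
holds at all outcomes of $\sigma$. This proves (c), which implies (a).
\end{proof}

A sentence is satisfiable exactly when one of its witnesses is, and a model of
a witness is a model of the sentence. Hence we obtain the following.

\begin{theorem}[Finite-Model Property]\label{thm:fmp}
Every satisfiable \OB{} sentence with at most $e\ge1$ existential variables and
arities at most $k$ has a model of order $e\,(k+1)^{2^k}$.
\end{theorem}

This contains the bound $n\,h\,2^{(nk)!}$ of~\cite{MP14}, where the witness has
$n$ blocks with at most $h\ge1$ existential variables each. Indeed, we may take
$e=nh$, and for $n\ge2$ we have
$2^k\log_2(k+1)\le 2^k\,k!\le(2k)!\le(nk)!$. A single satisfiable block has a
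model of order one.

\subsection{Counter Construction}\label{sec:counters}

Over the natural numbers, a Skolem function can place its value after all its
inputs by exceeding their maximum. In a finite cyclic group there is no
maximum. However, to rule out a cycle among the entries at a given set $B$ of
positions, it is enough to add one to a \emph{single} input taken from $B$. We
do this for all $B$ at once.

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $Y$ be a set of size $e$ that contains the existential variables of $F$. An
element $d\in D$ consists of a \emph{label} in $Y$ and a \emph{counter}
$c_B(d)\in\Z_{k+1}$ for each $B\subseteq[k]$. Thus $|D|=e\,(k+1)^{2^k}$.

The value of $f_y$ has label $y$, and its counter for $B$ is computed as
follows. Suppose that $y$ is quantified in $\sigma$ and that some position of
$\bar x_\sigma$ lying in $B$ holds a variable $x\dep y$. Take the first such
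position, and let $d$ be the input that $f_y$ receives for the variable there.
The counter is then $c_B(d)+1$. In all other cases it is $0$.

Let $t=(t_1,\dots,t_m)$ be a common outcome of the blocks in $S$. The
assignments that produce it agree on shared variables, since these are free and
their Skolem functions are constants. So there is one assignment $\chi$ that
follows $f$ and has $\chi(\bar x_\sigma)=t$ for all $\sigma\in S$. Its values
lie in $V=\{t_1,\dots,t_m\}$. Say that $\chi(y)$ \emph{waits for} $\chi(x)$
whenever $x\dep y$ in a block of $S$.

We claim that \emph{every non-empty $W\subseteq V$ has an element that waits
for no element of $W$.} Put $B=\{i:t_i\in W\}$. Suppose that $w\in W$ waits for
an element of $W$, say $w=\chi(y)$ and $\chi(x)\in W$, with $x\dep y$ in
$\sigma$. Then $x$ occurs in $\bar x_\sigma$ at a position in $B$, so the
definition of $f_y$ gives
\[
  c_B(w)=c_B(w')+1\quad\text{for some }w'\in W.
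\]
If this were so for all $w\in W$, the non-empty set $c_B(W)$ would be closed
under subtracting $1$, and hence would be all of $\Z_{k+1}$. But $|W|\le k$.
This proves the claim.

Starting from $V$, remove such elements one at a time, and let $\rho(v)\in[m]$
be the step at which $v$ is removed. Put $\tau=\rho\circ\chi$ and $u=\rho(t)$.
Then (S1) holds because $\chi(\bar x_\sigma)=t$. Condition (S2) holds because
$\rho$ is injective and $\chi(y)$ has label $y$. Finally, (S3) holds because
each element is removed after all those it waits for.
\end{proof}

\subsection{Interpolation and Definability}

A schedule can itself be read as a quantifier prefix. This is the prefix of the
interpolant.

\begin{theorem}[Craig Interpolation and Beth Definability]
If $\varphi$ and $\psi$ are \OB{} formulas and $\varphi\models\psi$, then
$\varphi\models\theta\models\psi$ for some \OB{} formula $\theta$ whose
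relations and free variables are common to $\varphi$ and $\psi$. Moreover, a
relation implicitly defined by an \OB{} sentence is explicitly defined by an
\OB{} formula.
\end{theorem}

\begin{proof}
It suffices to find, for each witness $F$ of $\varphi$ and each witness $G$ of
$\neg\psi$, a block $\theta_{F,G}$ in the common symbols that follows from $F$
and contradicts $G$. Then $\theta=\bigvee_F\bigwedge_G\theta_{F,G}$ is an
interpolant.

Since $F\cup G$ is unsatisfiable, Theorem~\ref{thm:char} gives $S_1\subseteq F$
and $S_2\subseteq G$ such that $S_1\cup S_2$ has a schedule $(\tau,u)$ and its
derived relations are jointly unsatisfiable. By propositional interpolation,
some derived relation $\beta$, built from relations common to $S_1$ and $S_2$,
follows from $\bigwedge_{\sigma\in S_1}\beta_\sigma$ and contradicts
$\bigwedge_{\sigma\in S_2}\beta_\sigma$. With fresh variables $z_j$, form
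\[
  Q_1z_1\cdots Q_mz_m\;\beta(z_{u_1},\dots,z_{u_m}),
\]
where $Q_j=\exists$ if $j=\tau(y)$ for an existential variable $y$ of $S_1$,
and $Q_j=\forall$ otherwise. For each variable $y$ shared by $S_1$ and $S_2$,
which is necessarily free, drop the quantifier on $z_{\tau(y)}$ and write $y$
in place of $z_{\tau(y)}$. Let $\theta_{F,G}$ be the resulting block.

Consider the evaluation game of $\theta_{F,G}$. In a dropped round $\tau(y)$
the entry is the value of $y$, as Lemma~\ref{lem:play} prescribes for either
side. All other rounds needed for $S_1$ belong to the existential player. By
(S2), all other rounds needed for $S_2$ belong to the universal player. So if
$F$ is true, the existential player can force a common outcome of $S_1$, where
$\beta$ holds. If $G$ is true, the universal player can force a common outcome
of $S_2$, where $\beta$ fails.

Beth's property follows in the usual way. Let $\varphi$ implicitly define $r$,
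and obtain $\varphi'$ by replacing $r$ with a fresh $r'$ that has the same
arguments. For a tuple $\bar x$ of distinct variables, we have
$\varphi\wedge r(\bar x)\models\neg\varphi'\vee r'(\bar x)$. An interpolant
$\theta(\bar x)$ contains neither $r$ nor $r'$, and renaming $r'$ back to $r$
shows that
$\varphi\models\forall\bar x\,(r(\bar x)\leftrightarrow\theta(\bar x))$.
\end{proof}

\section{Satisfiability}

Condition (b) of Theorem~\ref{thm:char} does not mention the model. As
in~\cite{MP14}, it can be phrased as a short game on the input sentence
$\varphi$. Eloise names a witness $F$ of $\varphi$. Abelard names a set
$S\subseteq F$ of blocks over one argument set, together with a schedule for
it. Eloise answers with a truth assignment to the relations, and wins if it
satisfies $\bigwedge_{\sigma\in S}\beta_\sigma$.

By Theorem~\ref{thm:char}, $\varphi$ is satisfiable if and only if Eloise has a
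winning strategy. Each of the three moves has size polynomial in $|\varphi|$,
and both the legality of the moves and the winning condition can be checked in
polynomial time. This proves the remaining part of the main result.

\begin{theorem}[Complexity of Satisfiability]
Satisfiability and finite satisfiability coincide for \OB. They are decidable
in $\Sigma_3^P$, and hence in \PSpace.
\end{theorem}

\section{Model Size}\label{sec:size}

One may wonder whether exponentially many counters are needed. The next example
shows that they are. It combines two known devices: passing from dominated
pairs to dominated sets along walks, as in~\cite{AHL15}, and the halving
argument behind Erd\H{o}s's lower bound for paradoxical
tournaments~\cite{Erd63}. Such tournaments also govern the size of models for
Maslov's class~\cite{FKM24}.

\begin{theorem}[Lower Bound]
For each $s\ge1$, some satisfiable conjunction of $6s+1$ blocks of arity $6s$
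has no model of order less than $2^{2^s}$.
\end{theorem}

\begin{proof}
For $j\in\Z_{2s}$, take arguments $a_j,b_j,v_j$ and relations $p_j,q_j$, each
over all $6s$ arguments. We use the names of the arguments as variables too.
The blocks are the following:
\begin{itemize}
\item $P_j$ is $\forall a_j\forall b_j\exists v_{j+1}\forall\cdots\,p_j$, with
  all remaining variables quantified universally at the end;
\item $L_j$ says that $q_j$ holds at all tuples with $a_j=v_j$, and $R_j$ says
  the same for $b_j=v_j$;
\item $N$ says that no tuple satisfies $\bigwedge_j(p_j\wedge q_j)$.
\end{itemize}
Here $L_j$ and $R_j$ are universal blocks with one repeated variable. A set of
these blocks with jointly unsatisfiable derived relations must contain, for
each $j$, both $P_j$ and one of $L_j,R_j$. A schedule for it would place $v_j$
before $v_{j+1}$ for all $j\in\Z_{2s}$, which is impossible. So the conjunction
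is satisfiable by Theorem~\ref{thm:char}.

Take a model on a finite domain $D$, and let $g_j:D^2\to D$ be a Skolem
function for $P_j$. Call $g_j(d,d')$ a \emph{$j$-successor} of both $d$ and
$d'$. There are no elements $v_j$ such that $v_{j+1}$ is a $j$-successor of
$v_j$ for all $j\in\Z_{2s}$, since they would extend to a tuple violating $N$.
Write $d\,E\,d'$ if successive steps of types $0,\dots,s-1$ lead from $d$ to
$d'$, and define $E'$ likewise with types $s,\dots,2s-1$. Then $d\,E\,d'$ and
$d'\,E'\,d$ never both hold. Moreover, by pairing off $s$ times, any $2^s$
elements have a common $E$-successor and a common $E'$-successor.

Start with $U=U'=D$, and repeat the following while both sets are non-empty.
One of the conditions $d\,E\,d'$ and $d'\,E'\,d$ holds for at most half of the
pairs $(d,d')\in U\times U'$. In the first case, pick $d\in U$ with at most
$|U'|/2$ $E$-successors in $U'$, and shrink $U'$ to these. In the second case,
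shrink $U$ symmetrically. Eventually one set becomes empty, say $U'$ after it
has been shrunk $i$ times. The $i$ elements picked for these steps have no
common $E$-successor, so $i>2^s$. As $U'$ was non-empty before the last step,
$|D|\ge2^{i-1}\ge2^{2^s}$.
\end{proof}

\section{Discussion}

The finite-model property, the complexity bound, and interpolation for \OB{}
all come from one equivalence: a set of blocks has a common outcome under every
Skolem family exactly when it has a schedule. A single finite family suffices
to test this.

The one-binding restriction is what keeps the construction small. A quantified
variable belongs to one block, and that block has one tuple, so a Skolem
function knows the positions at which its inputs will appear. This fails when a
prefix governs several tuples, and the argument as it stands does not replace
the results of~\cite{Hob16,BM17} on arbitrary terms. For \OB{} itself, what
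remains is the gap between the lower bound $2^{2^{k/6}}$ and the factor
$(k+1)^{2^k}$ of Theorem~\ref{thm:fmp}.

\end{document}
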